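\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textbf{A short proof of the extremal theorem for the\\
graph coupon collector in degree two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the coupon-collector process on a graph \(G\), each step picks a
random vertex and covers a random uncovered neighbor of it, if there
is one. Deng and Wang recently determined, for every \(n\ge3\), the
\(2\)-regular graphs of order \(n\) that take longest to cover, both
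in expectation and, in continuous time, in distribution. We give a
short, self-contained proof of their theorem, including all cases of
equality. It uses a recurrence obtained by conditioning on the first
step, followed by comparisons of derivatives. The proof also shows
that Alon's conjecture on this process, although false, holds for
\(2\)-regular graphs without four-cycles.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In the graph version of the coupon-collector problem, the coupons are
the vertices of a finite simple graph \(G\) with no isolated vertex.
Nothing is covered at the start. Each step draws a uniformly random
vertex of \(G\), independently of the past, and covers a uniformly
random uncovered neighbor of it. The step is wasted if there is no
such neighbor. We write \(\cc(G)\) for the mean number of steps needed
to cover \(G\). Disjoint union is denoted by \(\sqcup\), and \(mH\)
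stands for \(m\) disjoint copies of \(H\). Alon proposed that unions
of cliques are the slowest regular graphs.

\begin{conjecture}[Alon {\cite[Section~6, Remark~3]{Alon2008}}]
If \(G\) is \(d\)-regular of order \(n\) and \(d+1\) divides \(n\),
then \(\cc(G)\le\cc\bigl(\frac n{d+1}K_{d+1}\bigr)\).
\end{conjecture}

Cover times of this kind were estimated for the hypercube by Adler,
Halperin, Karp, and Vazirani \cite{Adler2003}, for expanders by Alon
\cite{Alon2008}, and for rank-based selection rules by Dimitrov and
Plaxton \cite{DimitrovPlaxton2013}. Deng and Wang \cite{DengWang2026}
refuted the conjecture for each \(d\ge2\) and solved the extremal
problem for \(d=2\). The purpose of this note is to give a simpler
proof of that solution, which is their main theorem. In its statement,
\(T_G\) is the time at which \(G\) becomes covered when the vertices
are drawn at the rings of independent Poisson clocks of rate \(1\),
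one clock for each vertex.

\begin{theorem}[Deng and Wang {\cite[Theorem~1.1]{DengWang2026}}]
\label{thm:main}
Let \(n\ge3\), and let \(G_n^\star\) be
\[
 \frac n4C_4,\qquad
 C_5\sqcup\frac{n-5}4C_4,\qquad
 C_6\sqcup\frac{n-6}4C_4,\qquad\text{or}\qquad
 C_3\sqcup\frac{n-3}4C_4,
\]
according as \(n\equiv0,1,2\), or \(3\pmod4\). Every simple
\(2\)-regular graph \(G\) of order \(n\) satisfies
\[
 \cc(G)\le\cc(G_n^\star)
 \qquad\text{and}\qquad
 \Pp(T_G\le t)\ge\Pp(T_{G_n^\star}\le t)\quad\text{for all }t>0.
\]
All these inequalities are equalities if \(G\cong G_n^\star\), or if
\(n\equiv2\pmod4\) and \(G\cong2C_3\sqcup\frac{n-6}4C_4\). For every
other \(G\), all of them are strict.
\end{theorem}

The only earlier proof that we know is the one in \cite{DengWang2026}.
It traces an infection process backward in time and uses
inclusion--exclusion to find a generating function for the
distributions on all cycles. The coefficients are then estimated
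through a comparison of two measures, and a sequence of cycle
replacements leads to the extremal graphs.

Our proof needs none of these steps. Its main new point is that,
measured per vertex, the triangle is at least as slow as every cycle
other than \(C_4\) (Lemma~\ref{lem:triangle}). This follows by
induction from a recurrence that we never have to solve. Together with
two estimates for short cycles, it reduces the theorem to counting the
vertices outside four-cycles.

From \cite{DengWang2026} we keep the passage to continuous time, the
auxiliary multigraph, and the normalization by the four-cycle. The two
estimates for short cycles, \(f_2^3<f_3^2\) and \(f_2^2f_5<f_3^3\)
below, are also theirs \cite[Lemma~3.3]{DengWang2026}, and only our
proofs of them are new. Splitting a path at its first covered vertex
is a classical device in random sequential adsorption; see Flory
\cite{Flory1939} and Page \cite{Page1959}.

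\section{Preliminaries and a recurrence}\label{sec:preliminaries}

We begin with the usual Poisson embedding; compare \cite{Holst1986}
and \cite[Lemma~2.4]{DengWang2026}.

\begin{lemma}\label{lem:poisson}
For a graph \(G\) of order \(n\) with no isolated vertex,
\[
 \cc(G)=n\int_0^\infty\Pp(T_G>t)\dd t<\infty.
\]
\end{lemma}

\begin{proof}
Until \(G\) is covered, each step covers a new vertex with probability
at least \(1/n\), so \(\cc(G)\le n^2\). The clocks together form a
Poisson process of rate \(n\), and the vertices that ring are uniform,
mutually independent, and independent of the ring times. Thus \(T_G\)
is the time of the \(N\)th ring, where \(N\) has mean \(\cc(G)\) and
is independent of the ring times. Hence \(\E T_G=\cc(G)/n\).
\end{proof}

In degree two it is convenient to put the clocks on edges. In the
\emph{edge process} on a multigraph, the edges ring independently at
rate \(1\), and a ringing edge covers a uniformly chosen uncovered
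endpoint, if it has one. For \(m\ge2\), let \(F_m(t)\) be the
probability that the edge process covers an initially uncovered
\(m\)-cycle by time \(t\). Here a \(2\)-cycle is a double edge.

Label the vertices of \(C_\ell\) by \(\mathbb Z/\ell\mathbb Z\), and
move the clock of each vertex \(v\) to a new edge joining \(v-1\) and
\(v+1\). The covering process on \(C_\ell\) is exactly the edge process
on the new edges. These form one \(\ell\)-cycle if \(\ell\) is odd, and
two disjoint \((\ell/2)\)-cycles if \(\ell\) is even. Different
components evolve independently, so
\begin{equation}\label{eq:cycles}
 \Pp(T_{C_\ell}\le t)=
 \begin{cases}
  F_\ell(t),&\ell\text{ odd},\\
  F_{\ell/2}(t)^2,&\ell\text{ even}.
 \end{cases}
\end{equation}

For \(m\ge1\), let \(P_m(t)\) be the probability that the edge process
covers the path \(0,1,\ldots,m\) by time \(t\), when exactly its two
ends are covered at the start. In particular, \(P_1=1\). Put
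\[
 f_m(t)=e^{mt}F_m(t),\qquad p_m(t)=e^{mt}P_m(t).
\]

\begin{lemma}\label{lem:recurrence}
For \(m\ge2\), the functions \(f_m\) and \(p_m\) are smooth, vanish at
\(0\), and are positive for \(t>0\). They satisfy \(p_2=e^{2t}-1\) and
\begin{equation}\label{eq:recurrence}
 f_m'=mp_m\quad(m\ge2),\qquad
 p_m'=3e^tp_{m-1}+\sum_{i=2}^{m-2}p_ip_{m-i}\quad(m\ge3).
\end{equation}
\end{lemma}

\begin{proof}
On an \(m\)-cycle, the first ring comes at rate \(m\) and covers one
vertex. Cutting the cycle at that vertex leaves a path with \(m\) edges
and covered ends. Writing \(t-s\) for the time of this ring, we get
\[
 F_m(t)=\int_0^t me^{-m(t-s)}P_m(s)\dd s.
\]

The middle vertex of the path with two edges is covered at rate \(2\),
so \(P_2=1-e^{-2t}\). On the path with \(m\ge3\) edges, the first ring
again comes at rate \(m\). It covers each of the vertices \(1\) and
\(m-1\) with probability \(3/(2m)\), and each other inner vertex with
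probability \(1/m\). Once it has covered \(i\), the subpaths
\(0,\ldots,i\) and \(i,\ldots,m\) share no edge and no uncovered
vertex, so they evolve independently. Therefore
\[
 P_m(t)=\int_0^t e^{-m(t-s)}
   \Bigl(3P_{m-1}(s)+\sum_{i=2}^{m-2}P_i(s)P_{m-i}(s)\Bigr)\dd s.
\]
The two integral formulas give smoothness, positivity, and the values
at \(0\) by induction. Multiplying them by \(e^{mt}\) and
differentiating gives \eqref{eq:recurrence}.
\end{proof}

\section{Extremal graphs in degree two}\label{sec:extremal}

All inequalities between functions in this section are asserted for
every \(t>0\). We repeatedly use the following consequence of the mean
value theorem: if \(x\) and \(y\) are continuous on \([0,\infty)\) and
vanish at \(0\), then \(x'<y'\) implies \(x<y\).

By \eqref{eq:recurrence} we have \(p_3'=3e^tp_2\), and so
\(p_3=(e^t-1)^2(e^t+2)\). Define
\[
 c=f_3^{1/3},\qquad
 r=\frac{p_3}{p_2}=e^t-\frac2{e^t+1}.
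\]
Both functions are smooth and positive for \(t>0\), and they extend
continuously to \(c(0)=r(0)=0\). With \(u=(e^t+1)^{-2}\), we have
\(r'=e^t(1+2u)\) and \(e^tr/p_2=e^t(e^t+2)u=1-u\). Thus
\begin{equation}\label{eq:eta}
 rr'=\eta p_2,\qquad\text{where}\quad\eta=(1-u)(1+2u).
\end{equation}
As \(t\) runs from \(0\) to \(\infty\), the variable \(u\) decreases
from \(1/4\) to \(0\), and \(1+u-2u^2\) is strictly increasing on
\([0,1/4]\). Hence \emph{\(\eta>1\), and \(\eta\) is strictly
decreasing in \(t\)}. No further explicit formula will be needed.

\begin{lemma}\label{lem:chain}
We have \(\sqrt{f_2}<c<r<f_3/f_2\).
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, \((r^3)'=3\eta p_3>3p_3=f_3'\), so \(r>c\).
Next, \((r^2)'=\eta f_2'\) and \(\eta\) is decreasing, so
\[
 r(t)^2=\int_0^t\eta(s)f_2'(s)\dd s>\eta(t)f_2(t).
\]
Multiplying by \(p_2/r\) gives \(p_3>r'f_2\). Therefore
\[
 (rf_2)'=2p_3+r'f_2<3p_3=f_3',
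\]
and \(rf_2<f_3\). Finally, \(cf_2<rf_2<c^3\) gives \(f_2<c^2\).
\end{proof}

\begin{lemma}\label{lem:triangle}
For every \(m\ge4\), we have \(f_m>c^m\).
\end{lemma}

\begin{proof}
Put \(h=cc'\). Differentiating \(c^3=f_3\) gives \(ch=p_3\). By
Lemma~\ref{lem:chain},
\[
 cp_2<rp_2=p_3=\int_0^t3e^sp_2(s)\dd s
 \le\tfrac32e^tf_2<\tfrac32e^tc^2,
\]
and division by \(c\) yields
\begin{equation}\label{eq:h}
 p_2<h<\tfrac32e^tc.
\end{equation}

We show by induction that
\begin{equation}\label{eq:path-bound}
 p_m\ge p_3c^{m-3}=hc^{m-2}\qquad(m\ge3),
\end{equation}
with strict inequality for \(m\ge4\). The case \(m=3\) is trivial, so
let \(m\ge4\). Then
\[
 \sum_{i=2}^{m-2}p_ip_{m-i}\ge\bigl(2p_2h+(m-5)h^2\bigr)c^{m-4}.
\]
Indeed, for \(m=4\) this says that \((p_2-h)^2\ge0\). For \(m\ge5\),
the induction hypothesis bounds each of the two outer terms below by
\(p_2hc^{m-4}\), and each of the other \(m-5\) terms by
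\(h^2c^{m-4}\). Using also \(p_{m-1}\ge hc^{m-3}\) in
\eqref{eq:recurrence}, we obtain
\[
 p_m'\ge\bigl(3e^tch+2p_2h+(m-5)h^2\bigr)c^{m-4}.
\]
On the other hand, \(p_3'=3e^tp_2\) and \(p_3c'=h^2\), so
\[
 (p_3c^{m-3})'=\bigl(3e^tcp_2+(m-3)h^2\bigr)c^{m-4}.
\]
Subtracting and applying \eqref{eq:h} gives
\[
 (p_m-p_3c^{m-3})'\ge(3e^tc-2h)(h-p_2)\,c^{m-4}>0,
\]
which completes the induction. For \(m\ge4\) we now have
\(f_m'=mp_m>mhc^{m-2}=(c^m)'\), and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:five}
We have \(f_2^2f_5<f_3^3\).
\end{lemma}

\begin{proof}
By \eqref{eq:recurrence} and \eqref{eq:eta},
\[
 (rp_3)'=3e^tp_3+\eta p_2^2>3e^tp_3+p_2^2=p_4',
\]
so \(rp_3>p_4\). In turn,
\[
 (r^2p_3)'=3e^trp_3+2\eta p_2p_3>3e^tp_4+2p_2p_3=p_5',
\]
so \(r^2p_3>p_5\). Since \(f_3>rf_2\) by Lemma~\ref{lem:chain},
\[
 (3r^2f_3-2r^3f_2)'=5r^2p_3+6rr'(f_3-rf_2)>5p_5=f_5'.
\]
Integrating and using the arithmetic--geometric mean inequality, we
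conclude that
\[
 3r^2f_3>f_5+r^3f_2+r^3f_2\ge3r^2(f_2^2f_5)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(t>0\), and give each simple \(2\)-regular graph \(H\) the weight
\[
 W(H)=\frac{\Pp(T_H\le t)}{F_2(t)^{|V(H)|/2}}.
\]
Components evolve independently, so \(W\) is multiplicative over
disjoint unions. Put \(\theta=c(t)/\sqrt{f_2(t)}\), which exceeds
\(1\) by Lemma~\ref{lem:chain}. Since
\(F_m/F_2^{m/2}=f_m/f_2^{m/2}\), formula \eqref{eq:cycles} and
Lemma~\ref{lem:five} give
\begin{equation}\label{eq:short}
 W(C_4)=1,\qquad W(C_3)=\theta^3,\qquad
 W(C_6)=W(2C_3)=\theta^6,\qquad W(C_5)<\theta^9,
\end{equation}
while Lemma~\ref{lem:triangle} gives
\begin{equation}\label{eq:long}
 W(C_\ell)>\theta^\ell\qquad(\ell\ne3,4,6).
\end{equation}

Let \(k\) be the number of vertices of \(G\) outside its four-cycle
components. Then \(W(G)\ge\theta^k\). The corresponding number
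\(k^\star\) for \(G_n^\star\) is \(0\), \(5\), \(6\), or \(3\), and in
each case \eqref{eq:short} shows that
\(W(G_n^\star)<\theta^{k^\star+4}\). Since
\(k\equiv n\equiv k^\star\pmod4\) and \(k\notin\{1,2\}\), either
\(k=k^\star\) or \(k\ge k^\star+4\).

If \(k=k^\star\), then deleting the four-cycles of \(G\) leaves the
empty graph, \(C_3\), \(C_5\), \(C_6\), or \(2C_3\). These are exactly
the equality cases listed in the theorem, and for them
\(W(G)=W(G_n^\star)\) by \eqref{eq:short}. If \(k\ge k^\star+4\), then
\[
 W(G)\ge\theta^{k^\star+4}>W(G_n^\star).
\]
As \(t>0\) was arbitrary, this proves the assertions about the
distribution functions. Those about \(\cc\), including strictness,
follow from Lemma~\ref{lem:poisson}.
\end{proof}

The same estimates show that every counterexample to Alon's conjecture
in degree two contains a four-cycle.

\begin{corollary}\label{cor:no-four-cycles}
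Let \(G\) be a simple \(2\)-regular graph with no four-cycle, whose
order \(n\) is divisible by \(3\). Then
\(\cc(G)\le\cc\bigl(\frac n3K_3\bigr)\), with equality if and only if
every component of \(G\) is \(C_3\) or \(C_6\).
\end{corollary}

\begin{proof}
For each \(t>0\), \eqref{eq:short} and \eqref{eq:long} give
\(W(G)\ge\theta^n=W\bigl(\frac n3K_3\bigr)\), with equality exactly in
the stated case. Now apply Lemma~\ref{lem:poisson}.
\end{proof}

\section*{Declaration on the use of generative AI}
This note, including its proofs, was written by a large language
model. No step depends on numerical or symbolic computation by
software.

\end{document}
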